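\documentclass{amsart}
\usepackage{amssymb,amsmath,times,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ba}{\backslash}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\F}{\mathcal{F}}

\title[The excluded 3-minors for vf-safe delta-matroids: a short proof]
{A short proof of the excluded 3-minor theorem for vf-safe
  delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A delta-matroid is vf-safe if the symmetric exchange axiom survives
  every sequence of twists and loop complementations.  Bonin, Chun,
  and Noble proved that, up to twisted duality, a single three-element
  set system is the only excluded $3$-minor for this class.  Their
  proof rests on the classification of the excluded minors for
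  delta-matroids.  We give a short proof from the definitions that
  needs no classification: a failure of the exchange axiom is shrunk,
  one element at a time, until three elements remain.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set and let $\F$ be a collection of its subsets.
The pair $S=(E,\F)$ is a \emph{set system} with \emph{ground set} $E$
and \emph{feasible sets} the members of $\F$.  It is \emph{proper} when
at least one set is feasible.  A \emph{delta-matroid}, in the sense of
Bouchet~\cite{Bouchet}, is a proper set system with the following
symmetric exchange property.
\begin{quote}
  (SE) \ If $X,Y\in\F$ and $u\in X\sd Y$, then $X\sd\{u,v\}\in\F$ for
  some $v\in X\sd Y$, where $v=u$ is allowed.
\end{quote}

Two operations on set systems concern us.  For $A\subseteq E$ and
$e\in E$, the \emph{twist} $S*A$ and the \emph{loop complementation}
$S+e$ are
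\[S*A=(E,\{F\sd A: F\in\F\}),\qquad
  S+e=(E,\F\sd\{F\cup e: e\notin F\in\F\}).\]
(We write $e$ for $\{e\}$ when no confusion can result.)  The twist
$S*E$ is the \emph{dual} of $S$, written $S^*$.  Both operations are
involutions that preserve properness, and every twist is a composition
of twists on single elements.  The set systems that can be reached from
$S$ by these operations, including $S$ itself, are its \emph{twisted
  duals}.

Loop complementation, which is due to Brijder and
Hoogeboom~\cite{BHgroup}, can destroy property (SE).  As
in~\cite{BHnullity}, we call $S$ a \emph{vf-safe} delta-matroid when
every twisted dual of $S$ is a delta-matroid.  Examples include the
binary delta-matroids~\cite{BHnullity} and the delta-matroids of ribbon
graphs~\cite{CMNR}.  In contrast, (SE) fails in
\[S_3=(\{a,b,c\},\{\emptyset,\{a,b,c\}\})\]
for the triple $(X,Y,u)=(\emptyset,\{a,b,c\},a)$, so no twisted dual of
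$S_3$ is vf-safe.

Bonin, Chun, and Noble~\cite[Theorem~4.4]{BCN} showed that this example
accounts for all others: a proper set system is a vf-safe delta-matroid
exactly when none of its $3$-minors is isomorphic to a twisted dual of
$S_3$.  Their proof is the only one that we know of in the literature.
It starts from their classification of the excluded minors for
delta-matroids~\cite[Theorem~5.1]{BCNHiggs}, which, up to twists,
consists of an infinite family and eight further set systems.  These are
then reduced to $S_3$ by separate computations.

In this paper we prove the same result, Theorem~\ref{thm:main}, without
that classification.  Twisting and deleting turn any failure of (SE)
into a set system in which $\emptyset$ is feasible and some element $u$
is in no feasible set other than the ground set.  The proof
in~\cite{BCNHiggs} opens with a similar reduction.  The new observation
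is that this condition is preserved by loop complementation on each
element $e\neq u$, and that this operation switches the feasibility of
$\{e\}$.  Making $\{e\}$ feasible lets us contract $e$ and keep the
condition.  When three elements remain, making the singletons infeasible
leaves $S_3$ or one of its twisted duals.

Sections~\ref{sec:background} and~\ref{sec:3minors} prove the few
routine facts about $3$-minors that we need, and Section~\ref{sec:main}
contains the argument just outlined.  The appendix, which is not needed
for the theorem, recovers the count of $28$ excluded $3$-minors without
listing them.  References are given for attribution only; no proof below
depends on them.

\section{Background}\label{sec:background}

Fix a set system $S=(E,\F)$ and an element $e\in E$, and let
\[\F_0=\{F\subseteq E-e: F\in\F\},\quad
  \F_1=\{F\subseteq E-e: F\cup e\in\F\},\quad
  \F_2=\F_0\sd\F_1.\]
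For $i\in\{0,1,2\}$, we call $(E-e,\F_i)$ the \emph{$i$-slice of $S$ at
  $e$}.  Each of the three collections is the symmetric difference of
the other two.

Suppose that $S$ is proper.  We call $e$ a \emph{coloop} if $\F_0$ is
empty, and a \emph{loop} if $\F_1$ is empty.  If $e$ is neither, then
the \emph{deletion} $S\ba e$ is the $0$-slice at $e$ and the
\emph{contraction} $S/e$ is the $1$-slice at $e$.  If $e$ is a loop or a
coloop, then exactly one of these two slices is proper, and both
$S\ba e$ and $S/e$ are defined to be that slice.

The next lemma expresses, in terms of slices, the description
in~\cite{BHgroup} of twists and loop complementations as linear maps
over $\mathrm{GF}(2)$.

\begin{lemma}\label{lem:slices}
  Let $e$ be an element of a set system $S$.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item Twisting on $e$ swaps the $0$-slice and the $1$-slice at $e$,
    and loop complementation on $e$ swaps the $1$-slice and the
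    $2$-slice at $e$.  Each leaves the remaining slice unchanged.
  \item For an element $f\neq e$, applying $*f$ or $+f$ to $S$ applies
    the same operation to each of its three slices at $e$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The operations in (i) replace the pair $(\F_0,\F_1)$ by $(\F_1,\F_0)$
  and by $(\F_0,\F_2)$, respectively, and this pair determines the third
  slice.  The operations in (ii) act separately on the sets that avoid
  $e$ and on those that contain $e$, which gives the claim for $\F_0$
  and $\F_1$.  They also preserve symmetric differences of collections,
  which gives it for $\F_2$.
\end{proof}

\section{$3$-minors}\label{sec:3minors}

For a proper set system $S$, the \emph{Penrose contraction} of $e$ is
$S\ddagger e=(S+e)/e$.  The operation comes
from~\cite{BHinterlace,EMM}; the name and notation are those
of~\cite{BCN}.  A \emph{$3$-minor} of $S$ is the result of a possibly
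empty sequence of deletions, contractions, and Penrose contractions.  An
\emph{excluded $3$-minor} for a class is a proper set system that is
outside the class, but all of whose other $3$-minors are in it.

Slices allow us to treat the three operations alike.

\begin{lemma}\label{lem:proper}
  For a proper set system $S$ and an element $e$, the set
  $\{S\ba e,\,S/e,\,S\ddagger e\}$ is the set of proper slices of $S$ at
  $e$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:slices}(i), $S$ and $S+e$ have the same slices at
  $e$, so each of the three operations yields a proper slice of $S$.  If
  all slices are proper, then the operations yield the $0$-slice, the
  $1$-slice, and the $2$-slice, in that order.  If one slice is not
  proper, then the other two are equal, so there is only one proper
  slice to yield.
\end{proof}

Both parts of the next lemma are known.  Part (i) is
\cite[Lemma~3.4]{BCN}, and part (ii) combines
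\cite[Theorem~8.3]{BHnullity} with \cite[Lemma~4.1]{BCN}.

\begin{lemma}\label{lem:closed}
  Let $S$ be a proper set system.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item If $T$ is a twisted dual of $S$, then each $3$-minor of $T$ is a
    twisted dual of a $3$-minor of $S$.
  \item If $S$ is vf-safe, then so are its $3$-minors.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By induction and Lemma~\ref{lem:proper}, it suffices to consider
  $3$-minors that are proper slices at a single element $e$.  By
  Lemma~\ref{lem:slices}, each slice of $T$ at $e$ is a twisted dual of
  a slice of $S$ at $e$, and the latter is proper if the former is.
  This proves (i).

  For (ii), let $R$ be a twisted dual of a proper slice of $S$ at $e$.
  By Lemma~\ref{lem:slices}, operations on $e$ make that slice the
  $0$-slice, and operations on the other elements then turn it into $R$.
  Thus the feasible sets of $R$ are the feasible sets avoiding $e$ in
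  some twisted dual of $S$.  That twisted dual satisfies (SE).  If $X$
  and $Y$ avoid $e$, then so does $X\sd\{u,v\}$ for all
  $u,v\in X\sd Y$, so $R$ satisfies (SE) as well.
\end{proof}

\section{The characterization by excluded $3$-minors}\label{sec:main}

Call a proper set system \emph{obstructed} if some $3$-minor of it is
isomorphic to a twisted dual of $S_3$.  To show that $S$ is obstructed,
we may replace $S$ by any of its $3$-minors or, by
Lemma~\ref{lem:closed}(i), by any of its twisted duals.  The following
lemma takes the place of the classification in~\cite{BCNHiggs}.

\begin{lemma}\label{lem:key}
  Let $S=(E,\F)$ be a set system with $|E|\geq 3$, and let $u\in E$.  If
  \begin{equation}\label{eq:key}
    \emptyset\in\F\qquad\text{and}\qquad\{F\in\F: u\in F\}=\{E\},
  \end{equation}
  then $S$ is obstructed.
\end{lemma}

\begin{proof}
  Let $e\in E-u$.  The sets whose feasibility differs in $S$ and $S+e$
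  are the sets $F\cup e$ with $e\notin F\in\F$.  Such a set $F$ is not
  $E$, so it avoids $u$.  Hence $F\cup e$ is nonempty and avoids $u$,
  and $S+e$ also satisfies~\eqref{eq:key}.  Since $\emptyset\in\F$,
  exactly one of the sets $F\cup e$ is a singleton, namely $\{e\}$.  We
  may therefore choose freely which singletons in $E-u$ are feasible,
  while keeping~\eqref{eq:key}.

  We now use induction on $|E|$.  If $|E|=3$, make both singletons in
  $E-u$ infeasible.  Then $\F$ is $\{\emptyset,E\}$ or
  $\{\emptyset,E-u,E\}$.  In the first case $S$ is isomorphic to $S_3$.
  In the second, the feasible sets of $S^*$ are $\emptyset$, $\{u\}$,
  and $E$, so $S^*+u$ is isomorphic to $S_3$.

  If $|E|>3$, pick $e\in E-u$ and make $\{e\}$ feasible.  Then
  $\emptyset$ is feasible in $S/e$, and $E-e$ is the only feasible set
  of $S/e$ that contains $u$.  By induction $S/e$ is obstructed, and
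  hence so is $S$.
\end{proof}

\begin{theorem}[Bonin, Chun, and Noble~\cite{BCN}]\label{thm:main}
  For a proper set system $S$, the following statements are equivalent:
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $S$ is a vf-safe delta-matroid;
  \item no $3$-minor of $S$ is isomorphic to a twisted dual of $S_3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  No twisted dual of $S_3$ is vf-safe, so (i) implies (ii) by
  Lemma~\ref{lem:closed}(ii).

  Suppose that (i) fails; we show that $S$ is obstructed.  After passing
  to a twisted dual, we may assume that (SE) fails in $S$ for a triple
  $(X,Y,u)$.  It then fails in $S*X$ for $(\emptyset,X\sd Y,u)$, so we
  may also assume that $X=\emptyset$.  Thus $\emptyset$ and $Y$ are
  feasible, $u\in Y$, and no set $\{u,v\}$ with $v\in Y$ is feasible,
  not even $\{u\}$.

  Let $M$ be a minimal feasible set subject to $u\in M\subseteq Y$.
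  Then $|M|\geq3$.  Delete the elements outside $M$.  As $\emptyset$
  stays feasible, we never delete a coloop, so the feasible sets that
  remain are the feasible subsets of $M$.  By the minimality of $M$,
  this $3$-minor of $S$ satisfies~\eqref{eq:key}, and
  Lemma~\ref{lem:key} completes the proof.
\end{proof}

\begin{corollary}\label{cor:excluded}
  Up to isomorphism, the excluded $3$-minors for the class of vf-safe
  delta-matroids are precisely the twisted duals of $S_3$.
\end{corollary}

\begin{proof}
  A twisted dual of $S_3$ is not vf-safe.  Its other $3$-minors have at
  most two elements, so they are vf-safe by Theorem~\ref{thm:main}.
  Conversely, by the same theorem, an excluded $3$-minor $S$ has a
  $3$-minor that is isomorphic to a twisted dual of $S_3$.  That
  $3$-minor is not vf-safe, so it is $S$.
\end{proof}

Each excluded minor for delta-matroids found in~\cite{BCNHiggs} has a
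twist that satisfies~\eqref{eq:key}, so Lemma~\ref{lem:key} covers at
once all of the cases that are checked in~\cite{BCN}.  In particular,
the identities $S_n\ddagger e_n=S_{n-1}$ and $T_1^*+c=S_3$ used there
are instances of our inductive step and our base case, respectively.

\section{Appendix: Counting the twisted duals of $S_3$}

The isomorphism classes in Corollary~\ref{cor:excluded} are tabulated
in~\cite{BCN}.  Here we describe them by one formula.  Encode a set
system $(E,\F)$ by the polynomial $\sum_{F\in\F}\prod_{e\in F}x_e$ over
$\mathrm{GF}(2)$, and let $L_e=\{1,\,x_e,\,1+x_e\}$.  This is the linear
viewpoint of~\cite{BHgroup}.  With three elements the polynomials amount
to $2\times2\times2$ arrays, whose orbits under changes of basis were
computed by Bremner and Stavrou~\cite{BS}.

\begin{proposition}
  The twisted duals of $S_3$ are the set systems with polynomials
  \begin{equation}\label{eq:form}
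    g_ag_bg_c+h_ah_bh_c,
  \end{equation}
  where $g_e$ and $h_e$ are distinct members of $L_e$ for each
  $e\in\{a,b,c\}$.  They fall into $28$ isomorphism classes.
\end{proposition}

\begin{proof}
  Write the polynomial of a set system as $p_0+x_ep_1$, with $p_0$ and
  $p_1$ free of $x_e$.  Twisting on $e$ gives $x_ep_0+p_1$, and loop
  complementation on $e$ gives $(1+x_e)p_0+x_ep_1$.  So both operations
  are linear.  On a product with one factor from each of $L_a$, $L_b$,
  and $L_c$, they change only the factor from $L_e$, and they do so by
  two different transpositions of $L_e$.  These generate all
  permutations of $L_e$.  Since $S_3$ has polynomial $1+x_ax_bx_c$, the
  first assertion follows.

  We claim that the expression~\eqref{eq:form} for a twisted dual is
  unique apart from the order of its two terms.  The operations are
  invertible and take such expressions to such expressions, so it is
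  enough to check this for $S_3$.  Operations on $c$ can turn
  $(g_c,h_c)$ into $(1,x_c)$, so by Lemma~\ref{lem:slices}(i) the slices
  of~\eqref{eq:form} at $c$ are $g_ag_b$, $h_ah_b$, and their sum, in
  some order.  The slices of $S_3$ at $c$ are $1$, $x_ax_b$, and
  $1+x_ax_b$, and the last of these is not a product of a member of
  $L_a$ and a member of $L_b$.  After reordering the terms, we therefore
  have $g_ag_b=1$ and $h_ah_b=x_ax_b$.  This forces $g_c=1$ and
  $h_c=x_c$, proving the claim.

  Ignoring the name of the variable, there are six choices for each
  ordered pair $(g_e,h_e)$, and relabeling the ground set permutes the
  three pairs.  Hence an isomorphism class is a multiset of three such
  pairs, taken up to reversing all three at once.  There are
  $\binom{8}{3}=56$ multisets.  One that is fixed by reversal would
  contain each pair as often as its reverse, and so would have even
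  size.  Thus none is fixed, and there are $56/2=28$ classes.
\end{proof}

\end{document}
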